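\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the growth rate of binary words avoiding $xxx^R$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $a_n$ count the binary words of length $n$ that avoid the pattern
$xxx^R$. Currie and Rampersad discovered that $a_n=n^{\Theta(\lg n)}$,
where $\lg$ is the logarithm to base $2$. We give a short,
self-contained proof, based on one morphism and four forbidden words.
It determines $a_n$ up to a polynomial factor:
$a_n=n^{\gamma(\lg n-2\lg\lg n)+O(1)}$, where
$\gamma=1/(2\lg(2+\sqrt5))=0.2400\ldots$. This sharpens their upper
bound and corrects the coefficient of $\lg n$ in their lower bound,
which was stated as $1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about counting the binary words that avoid $xxx^R$. We
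write $x^R$ for the word $x$ read backwards. An \emph{instance} of the
pattern is a word $xxx^R$ with $x$ non-empty, such as $001\,001\,100$,
and a word \emph{avoids} the pattern if none of its factors is an
instance. For other avoidance problems involving reversal, see
Rampersad and Shallit \cite{RS05} and Currie and Lafrance \cite{CL16}.

Let $a_n$ be the number of binary words of length $n$ avoiding $xxx^R$.
The sequence $(a_n)_{n\ge1}$ begins $2,4,6,10,16,24,34,48,62$, and is
entry A241903 of \cite{oeis}. Du, Mousavi, Schaeffer, and Shallit
\cite{DMSS14} exhibited an aperiodic infinite binary word avoiding the
pattern, and asked whether $a_n$ has polynomial or exponential growth.
These are the familiar alternatives. Binary cube-free words grow
exponentially \cite{Bra83}, while the structure theorem of Restivo and
Salemi \cite{RS85} shows that binary overlap-free words grow
polynomially.

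Currie and Rampersad \cite{CR16} found that neither alternative holds:
$\lg a_n$ has order $(\lg n)^2$. For the upper bound they encode words
by blocks, exclude nine families of factors, parse in three stages, and
iterate through a hierarchy of ``suitable pairs'' of words. The lower
bound needs a second morphism and a separate case analysis. Both bounds
finish with Mahler's estimate for partitions into powers \cite{Mah40}.
The same authors later gave a much easier analysis of the pattern
$xx^Rx$ \cite{CR15}, but we know of no other proof for $xxx^R$.

We give a short proof of the following sharp form of their theorem. Put
\[
\varphi=\frac{1+\sqrt5}{2},\qquad \lambda=\varphi^3=2+\sqrt5,\qquad
\gamma=\frac{1}{2\lg\lambda}=0.2400\ldots,
\]
where $\lg$ is the logarithm to base $2$. Theorems~\ref{upper} and
\ref{lower} together say that
\begin{equation}\label{main}
a_n=n^{\gamma(\lg n-2\lg\lg n)+O(1)}.
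\end{equation}

Since $\gamma<1$, this implies the upper bound $O(n^{\lg n+c})$ of
\cite{CR16}. It also shows that the lower bound stated there, of the
form $Cn^{\lg n+c}$ in the preprint and $n^{\lg n+o(\lg n)}$ in the
abstract of the journal version, is false as written. The preprint
reduces its lower bound to $p(n/2,8)$, where $p(n,r)$ counts the
partitions of $n$ into powers of $r$, and then evaluates this quantity
incorrectly. Mahler's estimate is $\lg p(n,r)\sim(\lg n)^2/(2\lg r)$,
which gives $n^{(1/6+o(1))\lg n}$. The conclusion of intermediate growth
is unaffected, and since $\gamma>1/6$, formula \eqref{main} implies this
repaired lower bound as well.

The simplification comes from applying the morphism
$\psi:S\mapsto LSL,\ L\mapsto LSLSL$ directly to the first difference of
a binary word. In these coordinates $\psi$ carries the avoidance
condition to itself, so one parsing step gives a structure theorem that
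can be iterated unchanged. The morphism is due to Currie and Rampersad,
who use it on a different encoding, and only for the lower bound. We
also owe to \cite{CR16} the plan of iterating a structure theorem with
periodic tails, of building words by alternately applying $\psi$ and
appending a tail, and of counting the tails as partitions. First
differences are the tool by which Rote \cite{Rot94} related his
sequences to Sturmian words, and cutting at doubled letters is also used
in \cite{CR15}. Our proofs use no result of these papers and no computer
calculation.

\section{Letters $L$ and $S$}

We write $\epsilon$ for the empty word and $|w|_c$ for the number of
occurrences of the letter $c$ in $w$. The \emph{first difference} of a
binary word $z=z_0z_1\cdots z_n$ is the word $\Delta(z)=d_1\cdots d_n$
with
\[
d_i=\begin{cases}
S&\mbox{if }z_i=z_{i-1},\\
L&\mbox{if }z_i\ne z_{i-1}.
\end{cases}
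\]
Thus $z$ is determined by $z_0$ and $\Delta(z)$, which may be chosen
freely, and $\Delta(z^R)=\Delta(z)^R$. Define
\[
\mathcal{B}=\{ucuSu^R : u\in\{L,S\}^*,\ c\in\{L,S\},\ |uc|_L\mbox{ even}\}
\]
and
\[
\mathcal{G}=\{w\in\{L,S\}^* : \mbox{no factor of $w$ is in $\mathcal{B}$}\}.
\]
Let $g_n$ be the number of words of length $n$ in $\mathcal{G}$.

\begin{lemma}\label{difference}
A non-empty binary word $z$ avoids $xxx^R$ if and only if
$\Delta(z)\in\mathcal{G}$. Hence $a_{n+1}=2g_n$.
\end{lemma}

\begin{proof}
It is enough to show that $z$ is an instance exactly when
$\Delta(z)\in\mathcal{B}$. If $z=xxx^R$, then $\Delta(z)=ucuSu^R$ with
$u=\Delta(x)$ and $c$ a letter. The two copies of $x$ start with the same
letter, so $|uc|_L$ is even.

Conversely, let $\Delta(z)=ucuSu^R$ with $|uc|_L$ even, and split
$z=xx'x''$ into three parts of length $|u|+1$. The words $x$ and $x'$
have the same first difference and, by the parity condition, the same
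first letter. So $x'=x$. Likewise $x''$ and $x^R$ have the same first
difference and, because of the letter $S$, the same first letter. So
$x''=x^R$.
\end{proof}

Table~\ref{four} lists the only particular words of $\mathcal{B}$ that
we need.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$u$ & $c$ & $ucuSu^R$ & corresponding instance\\
\hline
$\epsilon$ & $S$ & $SS$ & $0\,0\,0$\\
$L$ & $L$ & $LLLSL$ & $01\,01\,10$\\
$SL$ & $L$ & $SLLSLSLS$ & $001\,001\,100$\\
$LSL$ & $S$ & $(LS)^5L$ & $0110\,0110\,0110$\\
\hline
\end{tabular}
\medskip
\caption{Four words of $\mathcal{B}$}\label{four}
\end{table}

\section{Parsing words of $\mathcal{G}$ using $\psi$}

Let $\psi$ be the morphism given by
\[
\psi(S)=LSL,\qquad \psi(L)=LSLSL,
\]
and call these two words \emph{blocks}. Each block is a palindrome that
begins and ends with $LSL$. For every word $u$ we have
\begin{equation}\label{psi}
\psi(u^R)=\psi(u)^R,\qquad |\psi(u)|_L\equiv|u|_L\pmod 2.
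\end{equation}
In a product of blocks, the boundaries between consecutive blocks are
exactly the midpoints of the occurrences of $LL$. In particular, $\psi$
is injective, and a product of blocks contains none of $SS$, $LLL$,
$SLSLS$.

\begin{lemma}\label{down}
If $LSL\,\psi(v)\,LSL\in\mathcal{G}$, then $v\in\mathcal{G}$.
\end{lemma}

\begin{proof}
Suppose that $v$ has a factor $ucuSu^R$ with $|uc|_L$ even. Write
$\psi(c)=LSy$, where $y\in\{L,LSL\}$. Every block begins and ends with
$y$, so $LSL\,\psi(v)\,LSL$ has the factor
\[
y\,\psi(ucuSu^R)\,y
=y\psi(u)L\cdot S\cdot y\psi(u)L\cdot S\cdot L\psi(u)^Ry
=USUSU^R,
\]
where $U=y\psi(u)L$. By \eqref{psi}, $|US|_L=|\psi(uc)|_L$ is even. This
factor is therefore in $\mathcal{B}$, a contradiction.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{structure}
Every $w\in\mathcal{G}$ has a factorization
\[
w=p\,\psi(v)\,s\,L^k\,t
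\]
with $v\in\mathcal{G}$, $k\ge0$, $|p|\le20$, $|s|\le5$ and $|t|\le1$.
\end{theorem}

\begin{proof}
No word of Table~\ref{four} occurs in $w$. Let $w'$ be the longest
prefix of $w$ that ends in $SL$, or $w'=\epsilon$ if there is none. The
rest of $w$ contains neither $SL$ nor $SS$, so $w=w'L^kt$ with
$t\in\{\epsilon,S\}$. If $w'=\epsilon$, take $p=v=s=\epsilon$. Assume
now that $w'\ne\epsilon$.

The last run of $L$'s in $w'$ has length $1$, and every earlier run is
followed by $SL$. Since $LLLSL$ does not occur, $w'$ contains no $LLL$.

Cut $w'$ at the midpoint of each occurrence of $LL$, obtaining
$w'=r_0r_1\cdots r_d$. Each piece ends in $L$, and its letters
alternate. Since $(LS)^5L$ does not occur, each piece has length at
most $10$. If $d\le1$, take $p=w'$ and $v=s=\epsilon$.

Suppose that $d\ge2$. For $i\ge1$, the piece $r_i$ begins with $L$. It
is not the single letter $L$, because $w'$ contains no $LLL$ and ends in
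$SL$. Hence $r_i=(LS)^{j_i}L$ with $j_i\ge1$. For $i\ge2$, the piece
$r_i$ is therefore preceded by $SL$, and since $SL\cdot LSLSLS$ does not
occur, $j_i\le2$. Thus $r_2,\ldots,r_d$ are blocks. Define $p$, $v$ and
$s$ by
\[
p=r_0r_1,\qquad \psi(v)=r_2\cdots r_{d-1},\qquad s=r_d.
\]
As $p$ ends with $LSL$ and $s$ begins with $LSL$, Lemma~\ref{down} gives
$v\in\mathcal{G}$.
\end{proof}

\section{Upper bound on growth rate}

Define the \emph{weight} of $w\in\{L,S\}^*$ by
$\|w\|=|w|_L+|w|_S/\varphi$. Since $\|\psi(L)\|=3+2/\varphi=\lambda$ and
$\|\psi(S)\|=2+1/\varphi=\lambda/\varphi$, we have
\begin{equation}\label{weight}
\|\psi(w)\|=\lambda\|w\|.
\end{equation}

For the rest of the paper, let $n\ge2$ and let $m$ be the integer with
$\lambda^{m-1}\le n<\lambda^m$. For real $X>0$, let $K(X)$ be the set of
$m$-tuples $(k_0,\ldots,k_{m-1})$ of non-negative integers such that
\[
k_0+k_1\lambda+\cdots+k_{m-1}\lambda^{m-1}\le X.
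\]
Finally, put
\[
f(n)=n^{\gamma(\lg n-2\lg\lg n)},
\]
and note that $f(n+1)/f(n)\to1$. The next estimate is of the kind proved
for integer bases by Mahler \cite{Mah40} and de Bruijn \cite{dB48}. At
the precision we need, the standard comparison of lattice points with
volume suffices.

\begin{lemma}\label{count}
Uniformly for $n/5\le X\le n$, we have $|K(X)|=f(n)\,n^{O(1)}$.
\end{lemma}

\begin{proof}
The simplex
$T(X)=\{\xi\in[0,\infty)^m:\sum_{i=0}^{m-1}\xi_i\lambda^i\le X\}$ has
volume
\[
V(X)=\frac{X^m}{m!\,\lambda^{m(m-1)/2}}.
\]
The disjoint unit cubes $k+[0,1)^m$, $k\in K(X)$, cover $T(n/5)$. They
lie in $T(3n)$, because $\sum_{i<m}\lambda^i<2\lambda^{m-1}\le2n$. Hence
\[
5^{-m}V(n)\le|K(X)|\le3^mV(n).
\]
Using $m=2\gamma\lg n+O(1)$ and $\lg m!=m\lg m+O(m)$, we obtain
\begin{align*}
\lg|K(X)|&=m\lg n-\tfrac12m^2\lg\lambda-m\lg m+O(m)\\
&=\gamma(\lg n)^2-2\gamma\lg n\,\lg\lg n+O(\lg n).\qedhere
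\end{align*}
\end{proof}

\begin{theorem}\label{upper}
There is a constant $c_1$ such that
$a_n\le n^{\gamma(\lg n-2\lg\lg n)+c_1}$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $w_0\in\mathcal{G}$ have length $n$. Applying
Theorem~\ref{structure} $m$ times gives words
$w_1,\ldots,w_m\in\mathcal{G}$, possibly empty, with
\[
w_i=p_i\,\psi(w_{i+1})\,s_i\,L^{k_i}\,t_i\qquad(0\le i<m).
\]
By \eqref{weight}, $\|w_i\|\ge\lambda\|w_{i+1}\|+k_i$, and so
\[
n\ge\|w_0\|\ge\lambda^m\|w_m\|+\sum_{i=0}^{m-1}k_i\lambda^i.
\]
Thus $(k_0,\ldots,k_{m-1})\in K(n)$. Also $\|w_m\|<1$, which forces
$w_m\in\{\epsilon,S\}$. Each triple $(p_i,s_i,t_i)$ takes at most $C$
values, for an absolute constant $C$. These data determine $w_0$, so
\[
g_n\le2C^m|K(n)|.
\]
Since $m=O(\lg n)$, the theorem follows from Lemmas~\ref{count} and
\ref{difference}.
\end{proof}

\section{Lower bound on growth rate}

The lower bound rests on a partial converse to Theorem~\ref{structure}.

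\begin{lemma}\label{up}
If $v\in\mathcal{G}$ and $k\ge0$, then $\psi(v)L^k\in\mathcal{G}$.
\end{lemma}

\begin{proof}
Suppose that $\psi(v)L^k$ has a factor $b=UcUSU^R$, where $c$ is a
letter and $|Uc|_L$ is even. The prefix $UcUS$ of $b$ ends in $S$, so it
lies inside $\psi(v)$ and contains no $LLL$. Then $U^R$ contains no
$LLL$, and neither does $b$. Since $\psi(v)$ ends in $L$, the factor $b$
uses at most one letter of the tail $L^k$. So $b$ occurs in $\psi(v)L$.
This word is a prefix of $\psi(vS)$, and therefore $b$ contains none of
$SS$, $LLL$, $SLSLS$.

We cannot have $U=\epsilon$ or $U=L$, since the parity condition would
give $b=SS$ or $b=LLLSL$. Nor can $U$ end in $S$ or in $SL$, since
$USU^R$ would contain $SS$ or $SLSLS$. Hence $U$ ends in $LL$, and this
forces $c=S$.

Call the midpoint of an occurrence of $LL$ in $\psi(v)L$ a \emph{cut}.
The cuts are exactly the right ends of the blocks of $\psi(v)$, so the
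word between any two cuts is the image under $\psi$ of a factor of $v$.
Splitting $U$ at the midpoints of its first and last occurrences of
$LL$, which may coincide, we get $U=y\,\psi(u)\,L$, where $y$ contains
no $LL$. Then
\[
b=y\cdot\psi(u)\cdot LSy\cdot\psi(u)\cdot LSL\cdot\psi(u^R)\cdot y^R,
\]
and every dot marks a cut. The word $LSy$ lies between two cuts and
contains no $LL$, so it is a single block $\psi(e)$, with $e\in\{L,S\}$.
The word between the first and last dots is thus $\psi(ueuSu^R)$. As
$\psi$ is injective, $ueuSu^R$ is a factor of $v$. Finally, \eqref{psi}
gives
\[
|ue|_L\equiv|\psi(u)LSy|_L=|Uc|_L\equiv0\pmod2.
\]
So $v$ has a factor in $\mathcal{B}$, a contradiction.
\end{proof}

\begin{theorem}\label{lower}
There is a constant $c_2$ such that
$a_n\ge n^{\gamma(\lg n-2\lg\lg n)-c_2}$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Given $(k_0,\ldots,k_{m-1})\in K(n/5)$, define
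\[
v_m=\epsilon,\qquad v_i=\psi(v_{i+1})L^{k_i}\quad(0\le i<m).
\]
By \eqref{weight}, $\|v_0\|=\sum_i k_i\lambda^i\le n/5$. Since
$3<5/\varphi$, we have
\[
|\psi(v_0)|=5|v_0|_L+3|v_0|_S\le5\|v_0\|\le n.
\]
The word $w=\psi(v_0)L^{n-|\psi(v_0)|}$ has length $n$, and it is in
$\mathcal{G}$ by repeated use of Lemma~\ref{up}.

The map $(v,k)\mapsto\psi(v)L^k$ is injective. Indeed, if the image
contains no $S$, then $v=\epsilon$; otherwise $\psi(v)$ is the prefix
that ends one letter after the last $S$. So $w$ determines $v_0$, and
then $k_0,\ldots,k_{m-1}$ in turn. Therefore
\[
g_n\ge|K(n/5)|,
\]
and the theorem follows from Lemmas~\ref{count} and \ref{difference}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bra83}
F.-J. Brandenburg, Uniformly growing $k$-th power-free homomorphisms,
\emph{Theoret. Comput. Sci.} \textbf{23} (1983), 69--82.

\bibitem{dB48}
N. G. de Bruijn, On Mahler's partition problem, \emph{Indag. Math.}
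\textbf{10} (1948), 210--220.

\bibitem{CL16}
J. D. Currie and P. Lafrance, Avoidability index for binary patterns
with reversal, \emph{Electron. J. Combin.} \textbf{23}(1) (2016), P1.36.

\bibitem{CR15}
J. D. Currie and N. Rampersad, Binary words avoiding $xx^Rx$ and
strongly unimodal sequences, \emph{J. Integer Seq.} \textbf{18} (2015),
Article 15.10.3.

\bibitem{CR16}
J. D. Currie and N. Rampersad, Growth rate of binary words avoiding
$xxx^R$, \emph{Theoret. Comput. Sci.} \textbf{609} (2016), 456--468.
Our description of the proof refers to the preprint arXiv:1502.07014.

\bibitem{DMSS14}
C. F. Du, H. Mousavi, L. Schaeffer, and J. Shallit, Decision algorithms
for Fibonacci-automatic words, with applications to pattern avoidance,
arXiv:1406.0670 (2014).

\bibitem{Mah40}
K. Mahler, On a special functional equation, \emph{J. London Math. Soc.}
\textbf{15} (1940), 115--123.

\bibitem{oeis}
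\emph{The On-Line Encyclopedia of Integer Sequences},
\url{https://oeis.org}.

\bibitem{RS05}
N. Rampersad and J. Shallit, Words avoiding reversed subwords,
\emph{J. Combin. Math. Combin. Comput.} \textbf{54} (2005), 157--164.

\bibitem{RS85}
A. Restivo and S. Salemi, Overlap free words on two symbols, in
\emph{Automata on Infinite Words}, Lecture Notes in Comput. Sci.
\textbf{192}, Springer, 1985, 198--206.

\bibitem{Rot94}
G. Rote, Sequences with subword complexity $2n$, \emph{J. Number Theory}
\textbf{46} (1994), 196--213.

\end{thebibliography}

\end{document}
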